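\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Neumann problem for the fractional Laplacian]{The Neumann problem for the fractional Laplacian:\\ a short proof of the optimal regularity}
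\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fractional Laplacian; Neumann problem; boundary regularity; Liouville theorem}
\subjclass[2020]{47G20, 35B65}

\begin{abstract}
Dipierro, Ros-Oton, Valdinoci and Weidner proved that solutions of $(-\Delta)^su=h$ in a $C^{1,1}$ open set $\Omega$, with $\cN^su=0$ in $\Omega^c$, are $C^\gamma$ up to the boundary for every $\gamma$ below an exponent $B_0>\min\{2s,s+\frac12\}$. We give a short, self-contained proof of this theorem.

One blow-up argument in $L^2$ covers all exponents. It rests on a Caccioppoli inequality, and it needs neither a preliminary H\"older estimate nor correctors adapted to the boundary. The exponent $B_0$ is located, for all $s$ at once, by a telescoping sum of angles.
\end{abstract}

\maketitle

\section{Introduction}

The boundary behavior of the fractional Laplacian under Dirichlet conditions is by now classical: solutions are $C^s$, and in general no better \cite{RS14}. The theory is much more recent for the Neumann problem of \cite{DGLZ,DRV},
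\begin{equation}\label{NP}
\left\{\begin{array}{rcll}
(-\Delta)^s u&=&h&\quad\text{in }\Omega,\\
\cN^s u&=&0&\quad\text{in }\Omega^c,
\end{array}\right.
\qquad\qquad
\cN^su(x)=c_{n,s}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\end{equation}
where $s\in(0,1)$ and $\Omega\subset\R^n$ is open.

H\"older continuity up to the boundary was proved by Audrito, Felipe-Navarro and Ros-Oton \cite{AFR}. Building on their work, Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW} found the optimal exponent. Sobolev estimates in Lipschitz domains, for nonzero exterior data, have since been obtained in \cite{MY}.

The argument of \cite{DRVW} is long, and we know of no other proof of its main theorem. The purpose of this paper is to give a simpler one, which uses no result from \cite{AFR} or \cite{DRVW}.

\subsection{Main results}

Throughout, $d=\min\{1,\dist(\cdot,\partial\Omega)\}$. The set $\Omega$ may be unbounded or disconnected. As usual for global estimates, a $C^{1,1}$ boundary means one described by charts of uniform size and uniform $C^{1,1}$ norm. Weak solutions are defined in Section \ref{sec2}.

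\begin{theorem}[\cite{DRVW}]\label{thm0}
For each $s\in(0,1)$ there is $\alpha\in(0,\frac12)$ with the following property. Let $\Omega$ have $C^{1,1}$ boundary, let $h\in C^\alpha(\overline\Omega)$, and let $u$ be a bounded weak solution of \eqref{NP}. Then
\begin{align*}
\|u\|_{C^{2s+\alpha}(\overline\Omega)}&\le C\big(\|u\|_{L^\infty(\R^n)}+\|h\|_{C^\alpha(\overline\Omega)}\big)&&\text{if }s\le\tfrac12,\\
\|u\|_{C^{s+\frac12+\alpha}(\overline\Omega)}&\le C\big(\|u\|_{L^\infty(\R^n)}+\|d^{\,s-\frac12-\alpha}h\|_{L^\infty(\Omega)}\big)&&\text{if }s>\tfrac12,
\end{align*}
where $C=C(n,s,\Omega)$, and $\alpha<s-\frac12$ in the second case. If $2s+\alpha>1$, then $\partial_\nu u=0$ on $\partial\Omega$.
\end{theorem}

The weighted norm in the second line is at most $\|h\|_{L^\infty(\Omega)}$.\footnote{For $s\ge\frac12$, the norm of $h$ is printed in \cite{DRVW} as that of $C^{\min\{\alpha+1/2-s,0\}}$. The minimum should be a maximum, since for $s=\frac12$ a bounded $h$ does not give even an interior $C^{1+\alpha}$ estimate. The norms used here are the ones that the proof in \cite{DRVW} yields.}

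Theorem \ref{thm0} follows from a sharper statement, which involves the entire function
\[
\Phi(\beta)=\frac{\Gamma(2s)\,\sin(\pi(s-\beta))}{\sin(\pi s)\,\Gamma(\beta+1)\,\Gamma(2s-\beta)}.
\]
By the reflection formula, the Mellin symbol $f$ of \cite{DRVW} is
\[
f(\beta)=\frac{\sin(\pi s)}{\pi\Gamma(2s)}\,\Gamma(\beta+1)^2\,\Gamma(2s-\beta)^2\,\big(\Phi(\beta)-1\big).
\]
Its zeros are the solutions of $\Phi(\beta)=1$. As in \cite{DRVW}, we set
\[
B_0=\inf\big\{\re\beta:\ f(\beta)=0,\ \re\beta>\max\{0,2s-1\}\big\}.
\]

\begin{theorem}[\cite{DRVW}]\label{thm1}
Let $\Omega$ have $C^{1,1}$ boundary, let $\gamma\in(s,B_0)\setminus\{1,2s\}$, and put
\[
\|h\|_{\cX}=\begin{cases}\|h\|_{C^{\gamma-2s}(\overline\Omega)}&\text{if }\gamma>2s,\\ \|d^{\,2s-\gamma}h\|_{L^\infty(\Omega)}&\text{if }\gamma<2s.\end{cases}
\]
Every bounded weak solution of \eqref{NP} with $\|h\|_{\cX}<\infty$ belongs to $C^\gamma(\overline\Omega)$, and
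\[
\|u\|_{C^\gamma(\overline\Omega)}\le C\big(\|u\|_{L^\infty(\R^n)}+\|h\|_{\cX}\big),\qquad C=C(n,s,\gamma,\Omega).
\]
If $\gamma>1$, then $\partial_\nu u=0$ on $\partial\Omega$. If $\Omega$ is bounded, then $u$ need not be assumed bounded, and
\[
\Big\|u-\fint_\Omega u\Big\|_{C^\gamma(\overline\Omega)}\le C\|h\|_{\cX}.
\]
\end{theorem}

\subsection{The zeros of $f$}

All that we need to know about $f$ is the following.

\begin{proposition}\label{prop:zeros}
For every $s\in(0,1)$,
\[
\min\{2s,s+\tfrac12\}<B_0<s+1.
\]
Moreover, the function $\dfrac{\Phi(\beta)-1}{\beta(\beta-2s+1)}$ is entire and has no zeros in $\{2s-1-B_0<\re\beta<B_0\}$.
\end{proposition}

These bounds are proved in \cite{DRVW} through four contour arguments, with separate treatments of $s<\frac12$, $s=\frac12$ and $s>\frac12$. We observe instead that $\Phi$ is a product over real zeros. Its argument is then a sum of angles, and this sum telescopes on the lines $\re\beta=s+\frac12$ and $\re\beta=s+1$.

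\subsection{Higher regularity}

We keep the overall plan of \cite{DRVW}: a 1D Liouville theorem proved with the Mellin transform, followed by a blow-up at boundary points. Each part is carried out differently.

\begin{itemize}
\item \emph{One formulation for all exponents.} We never pass to the regional operator in $\Omega$, whose kernel has logarithmic singularities. We use the original energy, with test functions that have zero mean both in $\Omega$ and in $\Omega^c$. Solutions may then grow faster than $|x|^{2s}$, and the cases $\gamma<2s$ and $\gamma>2s$ become one.

\item \emph{Compactness from the energy alone.} The error term in the Caccioppoli inequality is a compact quadratic form. Hence a blow-up sequence that tends to zero weakly does so strongly. This replaces the Moser iteration of \cite{AFR} and the a priori H\"older estimates of \cite{DRVW}.

\item \emph{No correctors.} We allow errors of size $d^{-s}$ on both sides of $\partial\Omega$. A tangential linear function then solves the problem accurately enough as it stands.

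\item \emph{Only the classical Mellin transform.} We split a 1D solution into a part near $0$ and a part near $\infty$, and apply the residue theorem.
\end{itemize}

Several ingredients come from earlier work. The matrix symbol of Section \ref{sec3}, the test functions with zero mean on each half-line, and the use of the divergence theorem in Lemma \ref{lem:linear} are taken from \cite{DRVW}. Equations modulo polynomials go back to \cite{DSV,AR}. The blow-up scheme is due to Serra \cite{Serra}. Its $L^2$ version was developed by Fall \cite{Fall1,Fall2}, and \cite{Fall2}, on the regional fractional Laplacian, is the closest to ours in method. Tangential differences are used for Liouville theorems in \cite{RS16,AFR,Fall2}. The splitting in Section \ref{sec3} is the classical way to solve homogeneous convolution equations \cite[Chapter XI]{Tit}. Lemma \ref{lem:Hardy} is of a known type \cite{Fog,GH}, and its absorption argument follows Dyda \cite{Dyda}.

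Apart from textbook analysis, we use three known facts: the value of $(-\Delta)^sx_+^\beta$, the interior estimates for $(-\Delta)^s$, and Campanato's criterion. Each is stated where it is needed. We do not revisit the other results of \cite{DRVW}, such as the abstract Liouville theorems, the finer information on $B_0$, or the sharpness of this exponent.

\subsection{Outline}

Section \ref{sec2} contains the energy estimates. In Section \ref{sec3} we prove Proposition \ref{prop:zeros} and the 1D Liouville theorem. Section \ref{sec4} treats higher dimensions and proves Theorems \ref{thm0} and \ref{thm1}.

\section{Energy estimates}\label{sec2}

In this section we fix the notion of solution and prove the compactness result on which the blow-up rests, Lemma \ref{lem:compact}.

\subsection{Weak solutions and flat domains}

Write $\Omega^+=\Omega$ and $\Omega^-=\Omega^c$ for the two \emph{sides} of $\partial\Omega$, and let $K(z)=c_{n,s}|z|^{-n-2s}$. Put $J(x,y)=0$ if $x,y\in\Omega^c$, and $J(x,y)=K(x-y)$ otherwise. We set
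\[
\nabla_Jw(x,y)=(w(x)-w(y))J(x,y)^{1/2},\qquad \cE(w,\phi)=\frac12\iint\nabla_Jw\,\nabla_J\phi,\qquad [w]=\cE(w,w)^{1/2}.
\]
For $\psi\in C_c^\infty$ we have the product rule $[\psi w]\le C_\psi\big([w]+\|w\|_{L^2(\supp\psi)}\big)$.

\begin{definition}
A function $u\in L^2_\loc(\R^n)$ is a \emph{weak solution} of \eqref{NP} if $\nabla_Ju\in L^2(B\times\R^n)$ for every ball $B$, and $\cE(u,\phi)=\int_\Omega h\phi$ for every $\phi\in C_c^\infty(\R^n)$.
\end{definition}

This includes the weak solutions of \cite{DRVW}. For $\phi\in C_c^\infty(\R^n)$ let
\[
L\phi(x)=\lim_{\eps\to0}\int_{|x-y|>\eps}(\phi(x)-\phi(y))J(x,y)\,dy,
\]
so that $L\phi=(-\Delta)^s\phi$ in $\Omega$ and $L\phi=\cN^s\phi$ outside. The truncated integrals are bounded by $C_\phi d^{-s}$, and by $C_\phi$ if $\phi$ vanishes near $\partial\Omega$. Let $w\in L^2$ have compact support and $[w]<\infty$. By the symmetry of $J$ and dominated convergence,
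\begin{equation}\label{eq:parts}
\cE(w,\phi)=\int w\,L\phi\qquad\text{if $w$ is bounded, or if $\phi$ vanishes near $\partial\Omega$.}
\end{equation}

We call $\Omega$ \emph{$\kappa$-flat} if in $B_{1/\kappa}$ it coincides with $\{x_n>\varphi(x')\}$, where $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $|D^2\varphi|\le\kappa$. In that case $\Omega/r$ is $\kappa r$-flat. We say \emph{flat} for $\kappa_0$-flat, where $\kappa_0=\kappa_0(n,s)$ is small enough for the next proof. The half-space $H=\{x_n>0\}$ is flat. All constants below are uniform over flat sets.

\begin{lemma}\label{lem:Hardy}
Let $\Omega$ be flat, and let $w\in L^2$ have compact support in $B_2$ and $[w]<\infty$. Then $w$ is a limit, with respect to $[\,\cdot\,]$, of functions in $C_c^\infty(B_2)$, and
\[
\|w\|_{L^2}+\int d^{-s}|w|\le C[w].
\]
\end{lemma}

\begin{proof}
The pairs $(x,y)\in B_2\times B_1(4e_n)$ give $\|w\|_{L^2}\le C[w]$.

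Let $z$ be small with $z_n>|z'|$, and let $w_z=w(\cdot+z)$. Translation by $z$ maps $\Omega\cap B_3$ into $\Omega$. Hence $\nabla_Jw_z(x,y)=\nabla_Jw(x+z,y+z)$ whenever $x,y\in B_3$ and $J(x,y)>0$. The remaining pairs contribute at most $C\|w_z-w\|_{L^2}$ to $[w_z-w]$. Translations are continuous in $L^2$, so $[w_z-w]\to0$ as $z\to0$. Mollifying with kernels supported in the cone $\{z_n>|z'|\}$ proves the first claim.

By Fatou's lemma, we may now assume that $w$ is smooth. After the bi-Lipschitz change of variables $x\mapsto(x',x_n-\varphi(x'))$, we may compute as if $\Omega=H$ and $\supp w\subset B_3$. Let $\Lambda=4^{1/(1-s)}$. For $x\in B_3$ and $\xi\in A=B_1((\Lambda+1)e_n)$, put $y=(x',0)+|x_n|\xi\in H$. These points stay in the chart if $\kappa_0$ is small. Then
\[
\int|x_n|^{-s}|w|\le\int_{B_3}\fint_A\frac{|w(x)-w(y)|}{|x_n|^s}\,d\xi\,dx+\fint_A\int_{B_3}\frac{|w(y)|}{|x_n|^s}\,dx\,d\xi .
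\]
Since $|x-y|\le C|x_n|$, the inner average in the first term is at most $C\|\nabla_Jw(x,\cdot)\|_{L^2}$. So that term is at most $C[w]$. For fixed $\xi$, the map $x\mapsto y$ sends each of the half-spaces $\{\pm x_n>0\}$ linearly onto $H$, with Jacobian $\xi_n>\Lambda$. So the second term is at most $2\Lambda^{s-1}\int|y_n|^{-s}|w|=\frac12\int|y_n|^{-s}|w|$, and it can be absorbed.
\end{proof}

\subsection{Solutions modulo constants}

We use the notation
\[
\|v\|_R=\Big(\fint_{B_R}v^2\Big)^{1/2},\qquad M(v)=\sup_{R\ge1}R^{-1-s}\|v\|_R .
\]
Let $\cV$ be the class of functions $v$ with $M(v)<\infty$ and $[\psi v]<\infty$ for all $\psi\in C_c^\infty$. A dyadic decomposition gives
\begin{equation}\label{eq:tail}
\int_{|y|>R}|v(y)|\,|y|^{-n-2s-1}\,dy\le CM(v)R^{-s}\qquad\text{for }R\ge1.
\end{equation}
We fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ in $B_1$, and write $\eta_R=\eta(\cdot/R)$ and $\zeta=\eta_3$.

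A function $\phi\in C_c^\infty(\R^n)$ is \emph{balanced} if $\int_{\Omega^+}\phi=\int_{\Omega^-}\phi=0$. For fixed $y$, the function $J(\cdot,y)$ equals either $K(\cdot-y)$ or $0$ on each side. Therefore, for balanced $\phi$ and large $|y|$,
\[
L\phi(y)=-\int\phi(x)J(x,y)\,dx=O(|y|^{-n-2s-1}),
\]
uniformly in $\Omega$. For $v\in\cV$ and balanced $\phi$ we may thus define
\begin{equation}\label{eq:defE}
\cE(v,\phi)=\cE(\eta_Rv,\phi)+\int(1-\eta_R)\,v\,L\phi,\qquad \supp\phi\subset B_R.
\end{equation}
This does not depend on $R$, and it agrees with the original double integral when the latter converges absolutely.

\begin{definition}
The \emph{defect} of $v\in\cV$ at scale $r$ is
\[
D_r(v)=r^{s-n/2}\sup\big\{|\cE(v,\phi)|:\ \phi\in C_c^\infty(B_r)\text{ balanced},\ [\phi]\le1\big\}.
\]
An \emph{entire solution} is a function $v\in\cV$, for $\Omega=H$, such that $D_r(v)=0$ for all $r$.
\end{definition}

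The defect scales like $\|v\|_r$: the defect of $v(r\,\cdot)$ in $\Omega/r$ at scale $R$ is $D_{rR}(v)$. Let $\Omega$ be flat and $r\le1$. Suppose that $\cE(v,\phi)=\int g\phi$ for all balanced $\phi\in C_c^\infty(B_r)$, and let $c^\pm$ be constants. Lemma \ref{lem:Hardy}, rescaled, gives $\int d^{-s}|\phi|\le Cr^{n/2}[\phi]$. Hence
\begin{equation}\label{eq:defect}
|g-c^\pm|\le Ad^{-s}\ \text{ in }B_r\cap\Omega^\pm\qquad\Longrightarrow\qquad D_r(v)\le CAr^s .
\end{equation}

To return to arbitrary test functions, fix $\phi^\pm\in C_c^\infty(B_{1/4}(\pm e_n/2))$ with $\int\phi^\pm=1$. When $\Omega$ is flat, the function
\[
\tilde\phi=\phi-\Big(\int_{\Omega^+}\phi\Big)\phi^+-\Big(\int_{\Omega^-}\phi\Big)\phi^-
\]
is balanced.

\begin{lemma}\label{lem:cutoff}
Let $\Omega$ be flat and $v\in\cV$. There is a function $g$, Lipschitz in each of the sets $B_2\cap\Omega^\pm$ with norm at most $CM(v)$, such that
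\begin{equation}\label{eq:cutoff}
\cE(\zeta v,\phi)=\cE(v,\tilde\phi)+\int g\phi\qquad\text{for all }\phi\in C_c^\infty(B_2).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:defE} to $\tilde\phi$ and \eqref{eq:parts} to $\phi^\pm$. This gives \eqref{eq:cutoff} with $g(x)=\int G(x,y)v(y)\,dy$, where, for $x\in B_2\cap\Omega^\pm$,
\begin{equation}\label{eq:G}
G(x,y)=\zeta(y)L\phi^\pm(y)+(1-\zeta(y))\int\phi^\pm(z)\big(J(x,y)-J(z,y)\big)\,dz.
\end{equation}
On each side, $G(\cdot,y)$ is the restriction of a function on $B_2$ whose $C^1$ norm is at most $C(1+|y|)^{-n-2s-1}$. We conclude by \eqref{eq:tail}.
\end{proof}

\subsection{The Caccioppoli inequality and compactness}

\begin{lemma}\label{lem:Cacc}
If $\Omega$ is flat and $v\in\cV$, then $[\eta v]\le C\big(M(v)+D_2(v)\big)$.
\end{lemma}

\begin{proof}
Let $w=\zeta v$. Expanding the square, we find
\[
[\eta v]^2=\cE(w,\eta^2v)+Q(w),\qquad Q(w)=\frac12\iint w(x)w(y)\,(\eta(x)-\eta(y))^2J(x,y)\,dx\,dy.
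\]
By \eqref{eq:cutoff} and Lemma \ref{lem:Hardy}, we have $|\cE(w,\phi)|\le C(D_2(v)+\|g\|_{L^2(B_2)})[\phi]$ for $\phi\in C_c^\infty(B_2)$. By density, this also holds for $\phi=\eta^2v$. Since $[\eta^2v]\le C[\eta v]$, we get
\begin{equation}\label{eq:Cacc}
[\eta v]^2\le C\big(D_2(v)^2+\|g\|_{L^2(B_2)}^2+|Q(\zeta v)|\big).
\end{equation}
The kernel of $Q$ is bounded by $C|x-y|^{2-n-2s}$, which is locally integrable. Hence $|Q(\zeta v)|\le CM(v)^2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\Omega_k$ be $\kappa_k$-flat with $\kappa_k\to0$. Let $v_k$ belong to the class $\cV$ of $\Omega_k$, with $M(v_k)\le C$ and $D_R(v_k)\to0$ for every $R$. Then a subsequence converges weakly in $L^2_\loc$ to an entire solution $v$. If $v=0$, then $\|v_k\|_1\to0$ along this subsequence.
\end{lemma}

\begin{proof}
An index $k$ refers to $\Omega_k$, and its absence to $H$. Note that $J_k\to J$ a.e. Pass to a subsequence with $v_k\rightharpoonup v$.

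Fix $R\ge1$. By Lemma \ref{lem:Cacc} at scale $R$, the functions $\nabla_{J_k}(\eta_Rv_k)$ are bounded in $L^2(\R^{2n})$ for large $k$. Testing against bounded functions with compact support off the diagonal, we see that they converge weakly to $\nabla_J(\eta_Rv)$. In particular, $v\in\cV$.

Let $\phi$ be balanced for $H$, and let $\phi_k$ be the function $\tilde\phi$ computed for $\Omega_k$. Then $\phi_k\to\phi$ in $C_c^\infty$, so $\nabla_{J_k}\phi_k\to\nabla_J\phi$ in $L^2$ by dominated convergence. Thus $\cE_k(\eta_Rv_k,\phi_k)\to\cE(\eta_Rv,\phi)$. By \eqref{eq:tail}, the last term in \eqref{eq:defE} is $O(R^{-s})$, uniformly in $k$. Therefore $\cE(v,\phi)=\lim_k\cE_k(v_k,\phi_k)=0$.

Now let $v=0$. We show that the right-hand side of \eqref{eq:Cacc} tends to zero. For $x_n\ne0$, the kernels $G_k(x,\cdot)$ in \eqref{eq:G} converge boundedly a.e. Weak convergence and \eqref{eq:tail} then give $g_k(x)\to0$. The $g_k$ are uniformly bounded, so $g_k\to0$ in $L^2(B_2)$.

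In $Q_k(\zeta v_k)$, the region $|x-y|<\eps$ contributes $O(\eps^{2-2s})$. In the rest of $B_6\times B_6$ the kernels converge in $L^2$, while $(\zeta v_k)(x)(\zeta v_k)(y)$ tends to zero weakly. Hence $Q_k(\zeta v_k)\to0$. So $[\eta v_k]\to0$, and Lemma \ref{lem:Hardy} gives $\|v_k\|_1\to0$.
\end{proof}

\section{A 1D Liouville theorem}\label{sec3}

Here $n=1$ and $\Omega=(0,\infty)$. Our aim is the following result.

\begin{theorem}\label{thm:1D}
Let $v$ be an entire solution with $\|v\|_R\le CR^\mu$ for all $R\ge1$, where $\mu<B_0$. Then $v$ is constant.
\end{theorem}

We first locate the zeros of $f$, and then relate them to the equation.

\subsection{Locating the zeros of $f$}

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
Put $z=\beta-s+\frac12$ and $F(z)=\Phi(\beta)$. The product formulas for the cosine and for $1/\Gamma$ give
\[
F(z)=\frac{\Gamma(2s)}{\sin(\pi s)}\,\frac{\cos(\pi z)}{\Gamma(s+\frac12+z)\,\Gamma(s+\frac12-z)}=c\prod_\lambda\Big(1-\frac{z^2}{\lambda^2}\Big),\qquad c>0,
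\]
where $\lambda$ runs over the numbers $k+\frac12$ and $k+s+\frac12$, with $k=0,1,2,\dots$ By Stirling's formula, $|F(z)|\to\infty$ as $|\im z|\to\infty$, uniformly in vertical strips. So the equation $F=1$ has finitely many solutions in each such strip.

\textbf{Step 1: $z^2$ is real.} As a function of $z^2$, the product has negative derivative on $(-\infty,\frac14)$. It equals $1$ at $z^2=(s-\frac12)^2$, because $\Phi(0)=1$. It is nonpositive on $[\frac14,(s+\frac12)^2]$. Hence $F-1$ is divisible exactly once by
\[
z^2-(s-\tfrac12)^2=\beta(\beta-2s+1),
\]
and all its other zeros with $z^2\in\R$ are real and satisfy $|z|>s+\frac12$.

\textbf{Step 2: $z^2$ is not real.} By symmetry, let $z=x+iy$ with $x,y>0$. Put $\omega(t)=\arg(t+iy)\in(0,\pi)$. This function decreases strictly to $0$, and $\omega(t)+\omega(-t)=\pi$. We have $F(z)=|F(z)|e^{-i\Theta}$, where
\[
\Theta(x,y)=\sum_\lambda\big(\omega(\lambda-x)-\omega(\lambda+x)\big).
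\]
The function $\Theta$ is positive, continuous, and strictly increasing in $x$. When $2x$ is an integer, the sum telescopes:
\begin{align*}
\Theta(1,y)&=\omega(-\tfrac12)+\omega(\tfrac12)+\omega(s-\tfrac12)+\omega(s+\tfrac12)<\pi+\pi,\\
\Theta(\tfrac32,y)&=\omega(-1)+\omega(0)+\omega(1)+\omega(s-1)+\omega(s)+\omega(s+1)>\tfrac{3\pi}2+\tfrac\pi2.
\end{align*}
Thus $0<\Theta<2\pi$ for $0<x\le1$, and $F(z)\ne1$ there.

By Steps 1 and 2, every solution of $F=1$ other than $\pm(s-\frac12)$ has $|\re z|>\min\{1,s+\frac12\}$. Since $F$ is even and each strip contains finitely many solutions, this proves all the claims except $B_0<s+1$.

\textbf{Step 3: Existence of a zero.} For each $y>0$ there is a unique $x(y)\in(1,\frac32)$ with $\Theta(x(y),y)=2\pi$, and it depends continuously on $y$. Along this curve $F$ is positive, and it tends to infinity with $y$. Suppose that $F$ does not take the value $1$ on the curve. Then $F>1$ there, so any limit point $x_*\in[1,\frac32]$ of $x(y)$ as $y\to0$ has $F(x_*)\ge1$. As $F(\frac32)=0$, we get $F=1$ somewhere in $[1,\frac32)$. In either case there is a solution with $1\le\re z<\frac32$, whence $B_0<s+1$.
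\end{proof}

\subsection{The Mellin symbol}

We identify a function $v$ on $\R\setminus\{0\}$ with the pair $(v(t),v(-t))$, $t>0$. For $-1<\re\beta<2s$ and $\mathbf a\in\C^2$ we have $L(t^\beta\mathbf a)=c_{1,s}t^{\beta-2s}A(\beta)\mathbf a$ pointwise, where
\[
A=\begin{pmatrix}p&-q\\-q&\frac1{2s}\end{pmatrix},\qquad q(\beta)=\frac{\Gamma(\beta+1)\Gamma(2s-\beta)}{\Gamma(1+2s)},\qquad p(\beta)=q(\beta)\,\frac{\sin(\pi(s-\beta))}{\sin(\pi s)}.
\]
Indeed, $q(\beta)$ is the Beta integral $\int_0^\infty y^\beta(1+y)^{-1-2s}dy$. The entry $p$ comes from $c_{1,s}=\frac1\pi\Gamma(1+2s)\sin(\pi s)$ and the known identity
\[
(-\Delta)^sx_+^\beta=\tfrac1\pi\,\Gamma(\beta+1)\Gamma(2s-\beta)\sin(\pi(s-\beta))\,x^{\beta-2s}\qquad\text{for }x>0.
\]
This is \cite[(2.8)]{FR}, rewritten with the reflection formula and continued analytically in $\beta$.

The matrix $T(\beta)=(\beta-2s)A(\beta)$ is holomorphic in the wider strip $S=\{-1<\re\beta<2s+1\}$, and
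\begin{equation}\label{eq:det}
\det T=\big((\beta-2s)q\big)^2(\Phi-1).
\end{equation}
The first factor has no zeros in $S$. By Stirling's formula, $q\to0$ and $|p|\asymp|\im\beta|^{2s}$ as $|\im\beta|\to\infty$ in $S$. So for large $|\im\beta|$ the matrix $T$ grows polynomially and $T^{-1}$ is bounded.

Let $\chi\in C_c^\infty((0,\infty);\R^2)$. Its derivative $\chi'$ is balanced, and $L\chi'$ is bounded and $O(t^{-2-2s})$. We claim that
\begin{equation}\label{eq:symbol}
\int_0^\infty t^\beta L\chi'\,dt=-c_{1,s}T(\beta)\int_0^\infty t^{\beta-2s-1}\chi\,dt\qquad\text{for }\beta\in S.
\end{equation}
For $\re\beta<2s$, this follows from the symmetry of $J$ and of $A$, and an integration by parts. Both sides are holomorphic in $S$, so the claim holds.

\subsection{Proof of the Liouville theorem}

\begin{proof}[Proof of Theorem \ref{thm:1D}]
We may assume that $s<\mu<B_0$. By Proposition \ref{prop:zeros}, we can choose $a$ and $b$ with
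\[
\max\{-1,2s-1-B_0\}<a<\min\{-\tfrac12,2s-1\},\qquad \mu<b<B_0.
\]
Let $\Psi(x)=|x|^{2s-1}$ if $s\ne\frac12$, and $\Psi(x)=\log|x|$ if $s=\frac12$.

\textbf{Step 1: $v$ is a linear combination of $1$ and $\Psi$.} Take $\rho\in C_c^\infty(\frac12,2)$ and put $w(t)=\int v(\lambda t)\rho(\lambda)\,d\lambda$. By \eqref{eq:parts} and dilation invariance, $\int w\cdot L\chi'=0$ for all $\chi$ as above. Moreover,
\[
|(t\partial_t)^kw|\le C_k\|v\|_{2t}\le C_k(t^{-1/2}+t^\mu)\qquad\text{for all }k\ge0.
\]
Write $w=w_1+w_2$ with $w_1(t)=\eta(t)w(t)$. The Mellin transform $\widehat w_j(\beta)=\int_0^\infty t^{-\beta-1}w_j\,dt$ is holomorphic for $\re\beta<-\frac12$ if $j=1$, and for $\re\beta>\mu$ if $j=2$. It decays rapidly along vertical lines, locally uniformly in $\re\beta$.

Let $\ell_j$ be any vertical line in $S$ lying in the half-plane of $\widehat w_j$. Mellin inversion gives the first of the following formulas, and the second defines $g_j$:
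\[
w_j(t)=\frac1{2\pi i}\int_{\ell_j}t^\beta\,\widehat w_j(\beta)\,d\beta,\qquad g_j(t)=\frac1{2\pi i}\int_{\ell_j}t^\beta\,T(\beta)\widehat w_j(\beta)\,d\beta.
\]
By Cauchy's theorem, $g_j$ does not depend on the choice of $\ell_j$. By Fubini's theorem and \eqref{eq:symbol}, we have $\int t^{-2s-1}(g_1+g_2)\cdot\chi\,dt=0$ for all $\chi$. So $g:=g_1=-g_2$.

The two formulas for $g$ show that $|(t\partial_t)^kg|\le C_{k,\sigma}t^\sigma$ for every $\sigma\in(-1,-\frac12)\cup(\mu,2s+1)$. Therefore $\widehat g$ is holomorphic in all of $S$, and it decays rapidly in closed substrips. It equals $T\widehat w_1$ on $\re\beta=a$, and $-T\widehat w_2$ on $\re\beta=b$. With $X=T^{-1}\widehat g$, the residue theorem gives
\[
w(t)=\frac1{2\pi i}\Big(\int_{\re\beta=a}-\int_{\re\beta=b}\Big)t^\beta X(\beta)\,d\beta=-\sum_{a<\re\beta<b}\operatorname{Res}_\beta\big(t^\beta X\big).
\]
By \eqref{eq:det} and Proposition \ref{prop:zeros}, the function $\beta(\beta-2s+1)X$ is holomorphic in $\{a\le\re\beta\le b\}$. So both components of $w$ are linear combinations of $1$ and $\Psi$.

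The two components are equal. Indeed, the second row of $TX=\widehat g$ reads
\[
X_2-X_1=(2sq-1)X_1+\frac{2s}{\beta-2s}\,(\widehat g)_2 .
\]
Since $2sq(0)=1$ and $q(\beta)=q(2s-1-\beta)$, the function $2sq-1$ is divisible by $\beta(\beta-2s+1)$. Thus $X_2-X_1$ has no pole at $0$ or at $2s-1$.

Letting $\rho$ tend to the Dirac mass at $1$, we conclude that $v=c_0+c_1\Psi$.

\textbf{Step 2: $c_1=0$.} Otherwise $\Psi$ is an entire solution. Its growth exponent is less than $2s$, so $\cE(\Psi,\phi)$ converges absolutely for every $\phi\in C_c^\infty(\R)$. This functional vanishes on balanced functions, and hence it has the form $c^+\int_0^\infty\phi+c^-\int_{-\infty}^0\phi$. By scaling, it is unchanged when $\phi$ is replaced by $\phi(\cdot/\lambda)$. So $c^\pm=0$.

Now take $\phi\ne0$ even and nonincreasing in $|x|$. As $\Psi$ is strictly monotone in $|x|$, the integrand of $\cE(\Psi,\phi)$ has one sign and does not vanish a.e. This is a contradiction.
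\end{proof}

\section{Boundary regularity}\label{sec4}

We now pass to general domains. Fix $\gamma\in(s,B_0)\setminus\{1,2s\}$, and recall that $\gamma<1+s$ by Proposition \ref{prop:zeros}. An affine function $P=a+b\cdot x$ is called \emph{tangential} if $b_n=0$. Let $\cP$ be the space of tangential affine functions if $\gamma>1$, and the space of constants if $\gamma<1$. The main step is an expansion at boundary points.

\begin{theorem}\label{thm:expansion}
Let $\Omega$ be flat, and let $u\in\cV$ satisfy
\[
\|u\|_R\le R^\gamma\quad\text{for }R\ge1,\qquad\qquad D_r(u)\le r^\gamma\quad\text{for }r\le1.
\]
Then there is $P\in\cP$ such that $\|u-P\|_r\le Cr^\gamma$ for all $r>0$, with $C=C(n,s,\gamma)$.
\end{theorem}

Its proof needs an estimate for the elements of $\cP$ and a Liouville theorem in the half-space.

\subsection{Tangential affine functions}

\begin{lemma}\label{lem:linear}
If $\Omega$ is flat and $P$ is a tangential affine function, then $D_r(P)\le C|\nabla P|r^{1+s}$ for $r\le1$. For $\Omega=H$, the function $P$ is an entire solution.
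\end{lemma}

\begin{proof}
Constants have no defect, so let $n\ge2$ and $P=b\cdot x$ with $|b|=1$. By \eqref{eq:cutoff} and \eqref{eq:parts},
\[
\cE(P,\phi)=\int\big(L(\zeta P)-g\big)\phi\qquad\text{for balanced }\phi\in C_c^\infty(B_1),
\]
where $g$ is Lipschitz on each side. In $\Omega$, the function $L(\zeta P)=(-\Delta)^s(\zeta P)$ is Lipschitz as well.

Let $x\in B_1\setminus\overline\Omega$. We have $(x-y)K(x-y)=\nabla_yE(x-y)$, with $E(z)=c|z|^{2-n-2s}$. Hence, up to Lipschitz functions of $x$, the divergence theorem in $\Omega\cap B_2$ shows that $L(\zeta P)(x)$ equals
\[
I(x)=\int_{\partial\Omega\cap B_2}(b\cdot\nu(y))\,E(x-y)\,dS_y .
\]
Since $b_n=0$, we have $|b\cdot\nu(y)|\le|y|$, and so $I(0)$ is finite. For $y\in\partial\Omega$,
\[
|y|\,|E(x-y)-E(y)|\le C|x|\,d(x)^{-s}\big(|x-y|^{2-n-s}+|y|^{2-n-s}\big).
\]
This follows from the mean value theorem if $|y|\ge2|x|$, and from estimating the two terms separately if $|y|<2|x|$. In both cases we use $d(x)\le\min\{|x|,|x-y|\}$.

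The powers on the right are integrable over $\partial\Omega\cap B_2$, uniformly in $x$. Thus $|I(x)-I(0)|\le C|x|d(x)^{-s}$, and \eqref{eq:defect} with $A=Cr$ gives the estimate.

For $\Omega=H$, homogeneity gives $D_r(P)=rD_1(P)$ for all $r$. Letting $r\to0$ in the estimate, we find $D_1(P)=0$.
\end{proof}

\subsection{A Liouville theorem in the half-space}

For a vector $\tau$ with $\tau_n=0$, we write $\delta_\tau v=v(\cdot+\tau)-v$.

\begin{lemma}\label{lem:diff}
If $v$ is an entire solution and $|\tau|\le1$, then $\|\delta_\tau v\|_1\le C|\tau|^sM(v)$.
\end{lemma}

\begin{proof}
Let $M(v)=1$ and $w=\zeta v$, so that $\delta_\tau v=\delta_\tau w$ in $B_1$. Lemma \ref{lem:Cacc} at scale $3$ gives $[w]\le C$. For $x\in H$, average the inequality
\[
|\delta_\tau w(x)|^2\le2|w(x+\tau)-w(y)|^2+2|w(x)-w(y)|^2
\]
over $y\in H\cap B_{|\tau|}(x)$, and integrate in $x$. This yields $\|\delta_\tau w\|_{L^2(H)}\le C|\tau|^s$.

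In $B_2\setminus H$, the identity \eqref{eq:cutoff} says that $\cN^sw=g$, that is,
\[
c\,|x_n|^{-2s}w(x)=g(x)+\int_Hw(y)K(x-y)\,dy .
\]
Since $g$ is Lipschitz, for a.e. $x\in B_1\setminus H$ we get
\[
|\delta_\tau w(x)|\le C|\tau|+C|x_n|^{2s}\int_H|\delta_\tau w(y)|K(x-y)\,dy .
\]
Put $m(r)=\|\delta_\tau w(\cdot,r)\|_{L^2(\R^{n-1})}$. By Young's inequality, the $L^2(\R^{n-1})$ norm of the last term on $\{x_n=-t\}$ is at most
\[
C\int_0^\infty\frac{t^{2s}\,m(r)}{(t+r)^{1+2s}}\,dr\le C\int_0^\infty\frac{m(r)}{t+r}\,dr.
\]
By Hilbert's inequality, the $L^2(0,\infty)$ norm of the right-hand side is at most $C\|m\|_{L^2(0,\infty)}\le C|\tau|^s$.
\end{proof}

\begin{theorem}\label{thm:nD}
Let $v$ be an entire solution with $\|v\|_R\le CR^\mu$ for all $R\ge1$, where $\mu<B_0$. Then $v$ is a tangential affine function.
\end{theorem}

\begin{proof}
If $\mu<-n/2$, then $v=0$. By induction, we may thus assume that the theorem holds for $\mu-s$.

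Lemma \ref{lem:diff}, applied to $v(R\,\cdot)$, gives $\|\delta_\tau v\|_R\le C|\tau|^sR^{\mu-s}$ for $R\ge\max\{1,|\tau|\}$. The function $\delta_\tau v$ is an entire solution, so it is affine. Since $\mu-s<1$, it is a constant. This constant is additive and continuous in $\tau$, and hence it equals $b\cdot\tau$ for some $b$ with $b_n=0$. If $b\ne0$, then taking $\tau=Rb$ with $R$ large shows that $\mu\ge1$.

By Lemma \ref{lem:linear}, $v-b\cdot x$ is therefore an entire solution with the same growth bound as $v$. It has the form $V(x_n)$. Test its equation with $\psi(x')\chi(x_n)$, where $\int\psi=1$ and $\chi$ is balanced, and integrate out the tangential variables. Since $\int_{\R^{n-1}}K(z',t)\,dz'=c|t|^{-1-2s}$, we find that $V$ is an entire solution on the line. By Theorem \ref{thm:1D}, it is constant.
\end{proof}

\subsection{The expansion at boundary points}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
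Let $P_r$ be the orthogonal projection of $u$ onto $\cP$ in $L^2(B_r)$, and set
\[
e(r)=r^{-\gamma}\|u-P_r\|_r,\qquad\theta(r)=\sup_{\rho\ge r}e(\rho).
\]
Since $e(r)\le\max\{1,r^{-\gamma-n/2}\}$, the function $\theta$ is finite. For $\rho\ge r$ we have
\begin{equation}\label{eq:dyadic}
\|P_{2\rho}-P_\rho\|_\rho\le C\theta(r)\rho^\gamma .
\end{equation}
The elements of $\cP$ have degree less than $\gamma$. So we can sum \eqref{eq:dyadic} over dyadic scales and obtain, for $r\le1$,
\begin{equation}\label{eq:growth}
\|u-P_r\|_R\le C\theta(r)R^\gamma\quad\text{for all }R\ge r,\qquad\qquad|\nabla P_r|\le C(1+\theta(r)).
\end{equation}
The second bound follows from the first with $R=1$.

It suffices to prove that $\theta\le C$. Indeed, \eqref{eq:dyadic} then shows that $P_{2^{-j}}$ converges, as $j\to\infty$, to some $P\in\cP$ with the required property.

Suppose that there is no such bound. Then there are flat sets $\Omega_k$, functions $u_k$ satisfying the hypotheses, and radii $r_k$, such that
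\[
\theta_k:=\theta(r_k)\to\infty\qquad\text{and}\qquad e(r_k)\ge\tfrac12\theta_k,
\]
where $e$, $\theta$ and $P_r$ are computed for $u_k$. The bound on $e$ forces $r_k\to0$. In the $\kappa_0r_k$-flat sets $\Omega_k/r_k$, consider
\[
v_k(x)=\frac{(u_k-P_{r_k})(r_kx)}{\theta_k\,r_k^\gamma}.
\]
Then $\|v_k\|_1\ge\frac12$, and $v_k$ is orthogonal to $\cP$ in $L^2(B_1)$. By \eqref{eq:growth}, we have $\|v_k\|_R\le CR^\gamma$ for $R\ge1$. For fixed $R$ and large $k$, Lemma \ref{lem:linear} and \eqref{eq:growth} give
\[
D_R(v_k)\le\frac{R^\gamma}{\theta_k}+CR^{1+s}\,r_k^{1+s-\gamma}\longrightarrow0 .
\]

By Lemma \ref{lem:compact}, a subsequence converges weakly to an entire solution $v$ with $\|v\|_R\le CR^\gamma$. Theorem \ref{thm:nD} and this growth bound show that $v\in\cP$. Since $v$ is also orthogonal to $\cP$, it vanishes. The last part of Lemma \ref{lem:compact} now gives $\|v_k\|_1\to0$, a contradiction.
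\end{proof}

\subsection{Proofs of the main results}

We need two classical facts.

\emph{Interior estimate.} Let $w\in L^1(\R^n)$ satisfy $(-\Delta)^sw=g$ in $B_2$, in the sense of distributions. Then
\begin{equation}\label{eq:interior}
\|w\|_{C^\gamma(B_1)}\le C\big(\|w\|_{L^1(\R^n)}+\|g\|_Y\big),
\end{equation}
where $Y=L^\infty(B_2)$ if $\gamma<2s$, and $Y=C^{\gamma-2s}(B_2)$ if $\gamma>2s$.

This is often stated for bounded $w$, so we recall why $w\in L^1$ is enough. Let $\Pi$ be the inverse Fourier transform of $(1-\eta(\xi))|\xi|^{-2s}$. Then $w-\Pi*(-\Delta)^sw$ is the convolution of $w$ with a Schwartz function. Convolution with $\Pi$ gains $2s$ derivatives in the H\"older--Zygmund scale \cite[Section 2.3]{Tri}, which handles $g$ cut off to $B_2$. Away from the origin $\Pi$ is smooth and rapidly decreasing, so the rest of $(-\Delta)^sw$ contributes a smooth function in $B_1$, controlled by $\|w\|_{L^1}$.

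\emph{Campanato's criterion} \cite{Cam}. Let $\Omega$ have (uniformly) Lipschitz boundary, and let $\gamma>0$ not be an integer. Suppose that, for all $x\in\Omega$ and $\rho\le1$, we have $\|u\|_{L^2(\Omega\cap B_1(x))}\le1$ and $\fint_{\Omega\cap B_\rho(x)}|u-Q|^2\le\rho^{2\gamma}$ for some polynomial $Q$ of degree less than $\gamma$. Then $\|u\|_{C^\gamma(\overline\Omega)}\le C$.

\begin{proof}[Proof of Theorem \ref{thm1}]
We prove the estimate with $\|u\|_{L^\infty(\R^n)}$ replaced by the smaller quantity
\[
\|u\|_*=\sup\big\{R^{-s}\|u(x+\cdot)\|_R:\ x\in\overline\Omega,\ R\ge1\big\}.
\]
After a fixed dilation, $\Omega$ is flat at each boundary point, in suitable orthonormal coordinates. We normalize so that $\|u\|_*+\|h\|_{\cX}\le1$.

\textbf{Step 1: Boundary points.} Let $z\in\partial\Omega$, and take coordinates with $z=0$. Put $c^+=h(0)$ if $\gamma>2s$, and $c^+=0$ if $\gamma<2s$. For $r\le1$ we have $d\le r$ in $B_r$, so in both cases
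\[
|h-c^+|\le r^{\gamma-s}d^{-s}\qquad\text{in }\Omega\cap B_r.
\]
By \eqref{eq:defect}, $D_r(u)\le Cr^\gamma$. Theorem \ref{thm:expansion} gives a polynomial $P_z$ of degree less than $\gamma$, with $\nabla P_z\cdot\nu(z)=0$, such that
\begin{equation}\label{eq:Pz}
\|(u-P_z)(z+\cdot)\|_\rho\le C\rho^\gamma\qquad\text{for all }\rho>0.
\end{equation}

\textbf{Step 2: Interior points.} Let $x_0\in\Omega$ and $r=d(x_0)/4$. If $d(x_0)<1$, put $P=P_z$, where $z$ is a nearest boundary point. Otherwise put $P=0$. In both cases,
\begin{equation}\label{eq:large}
\|(u-P)(x_0+\cdot)\|_\rho\le C\rho^\gamma\qquad\text{for all }\rho\ge r.
\end{equation}
Let $v=r^{-\gamma}(u-P)(x_0+r\,\cdot)$ and $h_r=r^{2s-\gamma}h(x_0+r\,\cdot)$. Then $M(v)\le C$.

If $\phi\in C_c^\infty(B_2)$ has zero mean, then $(-\Delta)^s\phi$ is orthogonal to affine functions, because its Fourier transform is $O(|\xi|^{1+2s})$. Hence $\int v\,(-\Delta)^s\phi=\int h_r\phi$. The computation in Lemma \ref{lem:cutoff}, with $J(x,y)=K(x-y)$ and without $\phi^-$, now gives
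\[
(-\Delta)^s(\zeta v)=h_r-\int h_r\phi^++g\quad\text{in }B_2,\qquad\|g\|_{C^{0,1}(B_2)}\le C .
\]
The right-hand side is bounded in $Y$. Here we use that $d\ge2r$ in $B_{2r}(x_0)$ if $\gamma<2s$, and that $\gamma-2s<1$ if $\gamma>2s$. By \eqref{eq:interior}, the $C^\gamma$ seminorm of $u$ in $B_r(x_0)$ is at most $C$.

Campanato's criterion is therefore satisfied at $x_0$: for $\rho\le r$ by the Taylor polynomial of $u$, and for $\rho\ge r$ by \eqref{eq:large}. So $\|u\|_{C^\gamma(\overline\Omega)}\le C$. If $\gamma>1$, then \eqref{eq:Pz} forces $\nabla u(z)=\nabla P_z$, and thus $\partial_\nu u(z)=0$.

\textbf{Step 3: Bounded domains.} Let $\Omega$ be bounded and $u$ any weak solution. Then $w=u-\fint_\Omega u$ is a weak solution with $[w]<\infty$. For every $x\in\R^n$ we have $w(x)^2\le\fint_\Omega|w(x)-w(y)|^2dy$. Hence
\begin{equation}\label{eq:Poincare}
\|w\|_*^2\le C\int_{\R^n}\frac{w(x)^2}{(1+|x|)^{n+2s}}\,dx\le C[w]^2 .
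\end{equation}
In particular, $[w-\eta_Rw]\to0$ as $R\to\infty$.

Take a partition of unity, and use Lemma \ref{lem:Hardy} near $\partial\Omega$ and ordinary mollification elsewhere. This shows that $\eta_Rw$ is an admissible test function and, with \eqref{eq:Poincare}, that $\int_\Omega d^{-s}|w|\le C[w]$. Since $|h|\le\|h\|_{\cX}\,d^{-s}$, we obtain
\[
[w]^2=\int_\Omega hw\le C\|h\|_{\cX}[w].
\]
So $\|w\|_*\le C\|h\|_{\cX}$, and Steps 1 and 2 applied to $w$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
By Proposition \ref{prop:zeros}, we can choose $\alpha\in(0,\frac12)$ so that $\gamma=\min\{2s,s+\frac12\}+\alpha$ satisfies $\gamma<B_0$ and $\gamma\ne1$, and also $\gamma<2s$ when $s>\frac12$. Then $\gamma>1$ whenever $2s+\alpha>1$, and Theorem \ref{thm1} gives the result.
\end{proof}

\end{document}
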